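# Quantum Distinction of Inertial Frames: Weighing the Exterior, and the Optimal Cost of Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study what an Unruh–DeWitt detector can learn about distant matter in an arbitrarily short time. In any stationary, asymptotically flat spacetime without horizons or ergoregions, we prove that the equilibrium response of one detector, as a function of its gap, determines the ADM mass and the redshift at the detector. No spatial symmetry or weak-field approximation is needed. For a flat cavity in a static spacetime, we then find how many runs of duration $T$ are needed to distinguish it from Minkowski space, optimized over all quantum measurements. The number scales as $T^{-4}$ when $\langle\phi^2\rangle\neq0$, and a two-level detector attains this scaling. The largest chi-squared divergence per run is $\frac{3\pi^4}{16}\langle\phi^2\rangle^2T^4$ to leading order. For a thin spherical shell we obtain explicit bounds on the signal and on the number of runs.

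## I. Introduction

No classical experiment confined to a flat region can reveal what lies beyond it. An observer in a flat cavity sees free particles move as they would in empty space, and learns of the surrounding matter only when a signal has had time to reach it and return.

A quantum field in equilibrium behaves differently, because its state is fixed by the whole spacetime. Ng, Mann and Martín-Martínez [1] found that an Unruh–DeWitt (UdW) detector with Gaussian switching responds differently inside a massive spherical shell than in Minkowski space. Cong, Bičák, Kubizňák and Mann [2] showed that the difference survives for a compact switching shorter than the round trip to the shell. The effect has since been studied for rotating and cylindrical shells [3] and for superposed shells [4]. The vacuum polarization of the spherical shell has also been computed in detail [5].

These works treat symmetric models, and their strong-field conclusions are largely numerical. They leave three questions. Can some other arrangement of matter escape detection? What property of the exterior does the detector measure? How many repetitions does detection take, and could a better instrument manage with far fewer?

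Here we answer these questions analytically. Theorem 1 shows that one detector, at any position and with any duration, determines the total mass and its own redshift. No stationary body of nonzero mass can therefore hide from it. Theorem 2 gives the optimal number of runs in a static flat cavity and shows that the UdW detector is optimal up to a constant. Theorem 3 makes the signal explicit for the shell of [1,2].

Several ingredients have precedents. The continuation in time used for Theorem 1 is the one behind the Reeh–Schlieder property [6]. The logarithmic term in Lemma 1 is the one responsible for Price's law, computed for smooth stationary metrics by Hintz [7]. We give a short proof because we need thin shells and point sources. Reconstructions of geometry from correlation kernels [8] use data on an open set, whereas we use one worldline.

Replica calculations in conformal field theory indicate that the lightest operator governs distinguishability in a small region [9], and this suggests the power $T^4$. Local precision limits in quantum field theory are studied in [10]. Our proof of Theorem 2 uses the thermal description of a causal diamond [11] and the Bures chi-squared divergence [12]. It supplies a rigorous bound on all joint measurements, the optimal observable, and a detector that matches the bound.

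## II. Set-up

### A. Scalar field solution

We set $G=c=\hbar=1$. A spacetime $\mathbb R\times\Sigma$ is called *admissible* if the following hold.

- $\Sigma$ is a connected three-manifold without boundary, made of a compact core and an end $\{r>r_0\}\subset\mathbb R^3$.
- The metric is independent of $t$ and locally Lipschitz, $\partial_t$ is timelike, and the slices of constant $t$ are spacelike.
- On the end, first derivatives of the metric are $O(r^{-2})$, and
$$
g_{tt}=-1+\tfrac{2M}{r}+O(r^{-2}),\quad g_{ti}=O(r^{-2}),\quad g_{ij}=\left(1+\tfrac{2M}r\right)\delta_{ij}+O(r^{-2}). \tag{1}
$$

The constant $M$ is the ADM mass. This class allows rotating bodies and thin shells of any shape, including the shell of [1,2].

As in [2], the field is massless and minimally coupled. Put $a^{ij}=\sqrt{-g}\,g^{ij}$, $b^i=\sqrt{-g}\,g^{ti}$ and $w=-\sqrt{-g}\,g^{tt}$. The wave equation is
$$
w\ddot\phi+B\dot\phi+L\phi=0,\qquad L=-\nabla\cdot a\nabla,\qquad B=-2b\cdot\nabla-\nabla\cdot b .
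$$
Here $a$ and $w$ are positive and $B$ is antisymmetric. On the end,
$$
a=1+O(r^{-2}),\qquad b,\ \nabla\cdot b=O(r^{-2}),\qquad w=1+4M/r+O(r^{-2}). \tag{2}
$$

Let $q(\psi)=\int\nabla\psi\cdot a\nabla\psi$ and $\|\psi\|_\kappa^2=q(\psi)+\kappa^2\int w\psi^2$. The Sobolev inequality gives $\|\psi\|_{L^6}^2\le Cq(\psi)$. By the Lax–Milgram theorem, $G_\kappa=(L+\kappa B+\kappa^2w)^{-1}$ exists for $\kappa\ge0$. It has norm at most one from the dual norm to $\|\cdot\|_\kappa$.

Time evolution is unitary in the energy norm $q(\phi)+\int w\dot\phi^2$. For a real test density $f$ on $\Sigma$, let $\nu_f$ be the spectral measure of the initial data $(0,f/w)$. It is even, and a Laplace transform gives
$$
\langle f,G_\kappa f\rangle=\int\frac{d\nu_f(\omega)}{\omega^2+\kappa^2}. \tag{3}
$$
The equilibrium state at inverse temperature $\beta\in(0,\infty]$ is the centred Gaussian state with
$$
\langle\phi(t,f)\phi(0,f)\rangle=\int\frac{e^{-i\omega t}\,d\nu_f(\omega)}{\omega(1-e^{-\beta\omega})}. \tag{4}
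$$
The ground state is $\beta=\infty$, for which only $\omega>0$ contributes.

**Lemma 1.** *Let $f\ge0$ have unit integral and support shrinking to a point $x\in\Sigma$. Then $\nu_f$ converges to a measure $\nu$, and as $\kappa\to0$,*
$$
I(\kappa):=\int\frac{\kappa^2\,d\nu(\omega)}{\omega^2(\omega^2+\kappa^2)}=\frac{\kappa}{4\pi}+\frac M\pi\,\kappa^2\log\frac1\kappa+O(\kappa^2). \tag{5}
$$

*Proof. Step 1: the static field.* Enlarge $r_0$ so that $x$ lies inside the core, and put $u=G_0f$. Elliptic regularity shows that $G_0$ maps $L^2$ functions with fixed compact support boundedly into $H^2_{\rm loc}\subset C^{1/2}_{\rm loc}$. By duality, $u$ converges in $L^2_{\rm loc}$ as $f\to\delta_x$. Caccioppoli's inequality then shows that $\nabla u$ converges in $L^2$ on the end. All constants below are uniform in $f$.

On the end write $u=1/(4\pi r)+e$. Let $\zeta$ be a smooth cutoff that vanishes for $r\le r_0$ and equals one for $r\ge 2r_0$. On $\mathbb R^3$,
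$$
-\nabla^2(\zeta u)=f_0+\nabla\cdot F,\qquad f_0=-\nabla\zeta\cdot a\nabla u,\qquad F=\zeta(a-1)\nabla u-u\nabla\zeta .
$$
The function $f_0$ has compact support and unit integral, so its Newtonian potential is $1/(4\pi r)+O(r^{-2})$ at infinity. By (2) and Hölder's inequality, $F\in L^{6/5}$. The Hardy–Littlewood–Sobolev inequality puts the potential of $\nabla\cdot F$ in $L^2$. Thus $e\in L^2$, and $e$ converges in $L^2$ as $f\to\delta_x$.

Let $\bar e(r)$ be the spherical mean of $e$. The flux of $a\nabla u$ through a sphere in the end is $-1$, so $4\pi r^2\bar e'=-\oint \mathbf n\cdot(a-1)\nabla u$. Hence
$$
\int r|\bar e|\,dr\le\tfrac12\int r^2|\bar e'|\,dr\le C\int r^{-2}|\nabla u|\,d^3x\le C. \tag{6}
$$

*Step 2: a trial function.* Put $Y=e^{-\kappa r}/(4\pi r)$ and $v=1/(4\pi r)-Y$. On $\mathbb R^3$,
$$
-\nabla^2v=\kappa^2Y,\qquad |\nabla v|\le\min\Big(\frac{\kappa^2}{8\pi},\frac1{4\pi r^2}\Big),\qquad \int|\nabla v|^2=\kappa^2\!\int Y^2=\frac\kappa{8\pi}.
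$$
Transfer $v$ to $\Sigma$ by extending it as a constant over the core. Then $y=u-v$ equals $Y+e$ on the end. Define the residuals
$$
\varrho_\pm=f-(L\pm\kappa B+\kappa^2w)y=Lv\mp\kappa By-\kappa^2wy .
$$
Since $G_\kappa f=y+G_\kappa\varrho_+$ and $B$ is antisymmetric,
$$
\langle f,G_\kappa f\rangle=2\langle f,y\rangle-\|y\|_\kappa^2+\langle\varrho_-,G_\kappa\varrho_+\rangle .
$$
Also $2\langle f,y\rangle-q(y)=q(u)-q(v)$. Therefore
$$
I_f(\kappa):=\langle f,(G_0-G_\kappa)f\rangle=q(v)+\kappa^2\!\int wy^2-\langle\varrho_-,G_\kappa\varrho_+\rangle. \tag{7}
$$

*Step 3: estimates.* The bounds on $\nabla v$ give $q(v)=\kappa/8\pi+O(\kappa^2)$. The integral $\int Ye$ is bounded by (6). The integrals of $(w-1)Ye$, $we^2$ and $r^{-2}Y^2$ over the end are bounded, as is that of $wy^2$ over the core. Hence
$$
\kappa^2\!\int wy^2=\frac\kappa{8\pi}+\frac{M\kappa^2}{\pi}\int_{r_0}^\infty\frac{e^{-2\kappa r}}{r}\,dr+O(\kappa^2).
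$$
For a test function $\psi$, integration by parts gives
$$
\begin{aligned}
\langle Lv-\kappa^2wy,\psi\rangle={}&\int_{\rm end}\nabla\psi\cdot(a-1)\nabla v-\oint_{r=r_0}\psi\,\partial_rv\\
&-\kappa^2\!\int_{\rm end}\big[(w-1)Y+we\big]\psi-\kappa^2\!\int_{\rm core}wy\psi .
\end{aligned}
$$
Each term is at most $C\kappa\|\psi\|_\kappa$ in absolute value. Moreover,
$$
|\langle By,\psi\rangle|\le2\|by\|_{L^2}\|\nabla\psi\|_{L^2}+\|y\,\nabla\cdot b\|_{L^{6/5}}\|\psi\|_{L^6}\le C\|\psi\|_\kappa .
$$
The last term of (7) is thus $O(\kappa^2)$, and $I_f$ has the expansion (5) uniformly in $f$.

*Step 4: the point limit.* Because $I_f(\kappa)\to0$, Eq. (3) shows that $I_f$ is the integral in (5) with $\nu_f$ in place of $\nu$. As $f\to\delta_x$, the function $y$ converges in $L^2$ and $\varrho_\pm$ converge in $H^{-1}$. So (7) converges for each $\kappa>0$.

The functions $\kappa^2(1+\omega^2)/(\omega^2+\kappa^2)$ span a dense subspace of the even continuous functions on $[-\infty,\infty]$. Hence the finite measures $d\nu_f/[\omega^2(1+\omega^2)]$ converge weakly there. The limit has no atom at zero, by the uniform expansion. Any atom at infinity contributes only a multiple of $\kappa^2$, and we discard it. ∎

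### B. UdW response

Hold a detector at $x$. Its proper time is $\tau=Nt$, where $N=\sqrt{-g_{tt}(x)}$ is the redshift factor. It has gap $\Omega$, coupling $\lambda$ and a real switching function $\chi\not\equiv0$ of compact support. Unless stated otherwise we take $\chi\in C^2$, which includes the $\cos^4$ profile of [2].

By (4) and Lemma 1, the Wightman function on the worldline is
$$
W(\tau)=\int e^{-ik\tau}d\mu(k),\qquad d\mu(k)=\frac{d\nu(\omega)}{\omega(1-e^{-\beta\omega})},\qquad\omega=Nk,
$$
and $\int(1+|k|)^{-3}d\mu<\infty$. The leading-order transition probability is $\lambda^2\mathcal F$, where
$$
\mathcal F(\Omega)=\iint\chi(\tau)\chi(\tau')e^{-i\Omega(\tau-\tau')}W(\tau-\tau')\,d\tau\,d\tau'=\int|\hat\chi(\Omega+k)|^2d\mu(k)
$$
and $\hat\chi(k)=\int\chi e^{-ik\tau}d\tau$. Since $\hat\chi=O(k^{-2})$, this is the limit of the responses of smeared detectors. In the Minkowski vacuum, $d\mu=k\,dk/4\pi^2$ for $k>0$.

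A gapless detector can be solved exactly [13]. The field commutator is a number, so the evolution is $e^{-i\lambda\sigma_x\phi(\chi)}$ up to a phase. The transition probability is
$$
P=\tfrac12\big(1-e^{-2\lambda^2\mathcal F(0)}\big). \tag{8}
$$
For a detector smeared with a real spacetime function $f$, replace $\mathcal F(0)$ by $W(f,f)$.

### C. Measurements in a flat cavity

Suppose now that $b=0$, that the field is in its ground state, and that the metric is $-d\tau^2+d\mathbf x^2$ in a ball $|\mathbf x|<d$ around the detector. An experiment that leaves the worldline and returns to it within a time $T<2d$ is confined to the diamond
$$
D_T=\{|\tau|+|\mathbf x|<\epsilon\},\qquad\epsilon=T/2 .
$$
The cavity state $S$ and the Minkowski vacuum $M$ are two states on the same field algebra of $D_T$. Their two-point functions differ by a real symmetric kernel $\Delta=W_S-W_M$, which we show below to be analytic.

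Let $h=\Delta(0,0)=\langle\phi^2\rangle_{\rm ren}$. Let $m$ be the lowest total degree occurring in the Taylor series of $\Delta(x,x')$ at $(0,0)$. Thus $m=0$ exactly when $h\ne0$.

A *measurement* is a finite positive-operator-valued measure in the von Neumann algebra of $D_T$. If its outcome probabilities are $p_i$ in $M$ and $p_i'$ in $S$, its chi-squared divergence is
$$
\mathcal J=\sum_i(p_i'-p_i)^2/p_i .
$$
We write $\mathcal J_*(T)$ for the supremum over measurements.

Each *run* uses an independent copy of the state. Let $n_*(T)$ be the least number of runs for which some joint measurement identifies the state with error probability at most $1/3$, for equal priors. Joint measurements include adaptive strategies and quantum memory.

## III. Results

### A. Weighing the exterior

**Theorem 1.** *Consider an equilibrium state in an admissible spacetime and a detector at rest at any point. Fix any switching function, however short. The values of $\mathcal F(\Omega)$ on any set of gaps with a finite accumulation point determine $M$, $N$ and $\beta$. In particular, if $M\neq0$, the response differs from the Minkowski response at every gap outside a discrete set.*

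*Proof.* Let $C_\chi(\tau)=\int\chi(\tau'+\tau)\chi(\tau')d\tau'$. This function is $C^4$, has compact support, and is positive near zero. The distribution $W$ has order at most three, so $C_\chi W$ is well defined. Its Fourier transform is $\mathcal F$, which is therefore entire.

Suppose two spacetimes give the same data. Then their responses agree for all $\Omega$, and dividing by $C_\chi$ shows that $W_1=W_2$ near $\tau=0$. Each $W_i$ is the boundary value of a function holomorphic in $-N_i\beta_i<\operatorname{Im}\tau<0$. A holomorphic function whose boundary value vanishes on an interval is zero. Hence $W_1=W_2$ everywhere, and the data determine $\mu$.

For $k>0$ we have $d\mu(k)-d\mu(-k)=d\nu(\omega)/\omega$. Lemma 1 then gives
$$
2\kappa^2\!\int_0^\infty\frac{d\mu(k)-d\mu(-k)}{k(k^2+\kappa^2)}=N\,I(N\kappa)=\frac{N^2}{4\pi}\kappa+\frac{MN^3}{\pi}\kappa^2\log\frac1\kappa+O(\kappa^2). \tag{9}
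$$
The first coefficient fixes $N$ and the second fixes $M$. Finally, $d\mu(-k)=e^{-N\beta k}d\mu(k)$ fixes $\beta$. ∎

For the spherical shell, $N^2=1-2M/R$. A detector anywhere inside it therefore determines both its mass and its radius.

Suppose next that the metric is smooth, that (1) may be differentiated twice, and that the dominant energy condition holds. The positive mass theorem [14] states that $M>0$ unless the spacetime is flat. In this class, then, *only flat spacetime can have the Minkowski response*.

The energy condition cannot be dropped. Consider
$$
ds^2=\Theta(r)^2(-dt^2+dr^2)+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),
$$
where $\Theta>0$ is smooth, nonconstant, and equal to one outside an annulus. This metric is curved, but $\Theta$ cancels from the equation for spherical waves. A central detector couples only to those waves and has exactly the Minkowski response.

### B. The cost of detection

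**Theorem 2.** *In the setting of Sec. II C, suppose $m<\infty$. This holds whenever $M\ne0$. As $T\to0$:*

*(a) The number $n_*(T)$ lies between two positive multiples of $T^{-4-2m}$. A gapless two-level detector, read out after each run, attains the upper bound. If $h\ne0$, it can be taken pointlike, and $n_*h^2T^4$ lies between two absolute positive constants.*

*(b) The optimal divergence per run is*
$$
\mathcal J_*(T)=\frac{3\pi^4}{16}\,h^2T^4+O(T^5).
$$

*(c) If $h\ne0$, the pointlike gapless detector with $\chi=(1-4\tau^2/T^2)^{1/2}$ and $\lambda^2=16/5$ has $\mathcal J>\mathcal J_*/5$.*

*Proof. Step 1: a comparison kernel.* Parametrize $D_T$ by
$$
\tau=\frac{\sinh\eta}{\Lambda},\qquad|\mathbf x|=\frac{\sinh\vartheta}{\Lambda},\qquad\Lambda=\frac{\cosh\eta+\cosh\vartheta}{\epsilon}.
$$
Regard $(\vartheta,\mathbf x/|\mathbf x|)$ as polar coordinates on hyperbolic three-space, and let $\sigma$ be the hyperbolic distance between two points. Substitution gives
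$$
W_M=\frac{\Lambda\Lambda'}{8\pi^2\,[\cosh\sigma-\cosh(\eta-\eta'-i0)]}.
$$
Define
$$
\varpi(k)=\frac{k}{8\pi^2\sinh\pi k},\qquad\Phi_k(x,x')=\Lambda\Lambda'e^{-ik(\eta-\eta')}\frac{\sin k\sigma}{k\sinh\sigma}.
$$
The last factor is a spherical function of hyperbolic space, so $\Phi_k$ is a positive semidefinite kernel. We use
$$
\int_{-\infty}^\infty e^{-ik\xi}\,\frac{\sin k\sigma}{\sinh\pi k}\,dk=\frac{\sinh\sigma}{\cosh\sigma+\cosh\xi},\qquad|\operatorname{Im}\xi|<\pi .
$$
It gives $W_M=\int e^{\pi k}\varpi\,\Phi_k\,dk$. Omitting the factor $e^{\pi k}$ defines the kernel
$$
\Pi(x,x')=\int\varpi\,\Phi_k\,dk=\frac1{4\pi^2\epsilon^2}\left[1-\frac{2(\tau\tau'+\mathbf x\cdot\mathbf x')}{\epsilon^2}+\frac{x^2x'^2}{\epsilon^4}\right]^{-1}, \tag{10}
$$
where $x^2=|\mathbf x|^2-\tau^2$.

For a *real* test function $A_j$ of $j$ points, put
$$
\mathsf m(k_1,\dots,k_j)=\prod_i\varpi(k_i)\,(\Phi_{k_1}\otimes\dots\otimes\Phi_{k_j})(A_j,A_j)\ge0 .
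$$
Since $\Phi_{-k}=\overline{\Phi_k}$, this is unchanged when all the $k_i$ change sign. Therefore
$$
\|A_j\|_W^2:=W_M^{\otimes j}(A_j,A_j)=\int\cosh\Big(\pi\sum_ik_i\Big)\,\mathsf m\,d^jk\ \ge\ \Pi^{\otimes j}(A_j,A_j). \tag{11}
$$

*Step 2: expanding $\Delta$.* Let $\mathcal Y_\alpha$ be real homogeneous harmonic polynomials on $\mathbb R^4$, of degree $l_\alpha$ and of definite parity in the first coordinate. Choose them to form an orthonormal basis for the normalized measure on the unit sphere. Up to a phase that makes it real, set
$$
e_\alpha(x)=\frac{\mathcal Y_\alpha(i\tau/\epsilon,\mathbf x/\epsilon)}{2\pi\epsilon\sqrt{l_\alpha+1}} .
$$
The addition theorem and the Gegenbauer generating function turn (10) into
$$
\Pi(x,x')=\sum_\alpha e_\alpha(x)e_\alpha(x'). \tag{12}
$$
On the diagonal, the bracket in (10) factors as $\prod_\pm[1-(|\mathbf x|\pm\tau)^2/\epsilon^2]$. Comparing homogeneous terms gives
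$$
\sum_{l_\alpha=l}|\mathcal Y_\alpha(i\tau,\mathbf x)|^2\le(l+1)^2(|\tau|+|\mathbf x|)^{2l}. \tag{13}
$$
So (12) converges locally uniformly in $D_T$.

Use $\tau$ as the time coordinate and let $\mathcal L=w^{-1}L$, which equals $-\nabla^2$ in the cavity. With $X=(s,\mathbf x)$, define
$$
H(X,X')=\frac{e^{-|s-s'|\sqrt{\mathcal L}}}{2\sqrt{\mathcal L}}(\mathbf x,\mathbf x')-\frac1{4\pi^2|X-X'|^2}.
$$
In the cavity both terms are fundamental solutions of the flat four-dimensional Laplacian. Thus $H$ is harmonic in each argument and analytic. For fixed $\rho<d$ it has an expansion
$$
H=\sum H_{\alpha\alpha'}\mathcal Y_\alpha(X/\rho)\,\mathcal Y_{\alpha'}(X'/\rho),\qquad\sum H_{\alpha\alpha'}^2<\infty .
$$

Substitute $s=i\tau$ and $s'=i\tau'$. By (13), the series converges in the diamond $D_{2\rho}$, where it solves the wave equation in each argument. It has the same Cauchy data as $\Delta$ at $\tau=\tau'=0$. Indeed, the values agree by definition, the first time derivatives vanish for both, and $\partial_\tau\partial_{\tau'}$ acts on both as $-\nabla^2$. The series therefore equals $\Delta$.

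In particular, $\Delta$ is analytic. If it vanished identically, a briefly switched detector would have the Minkowski response. So $M\neq0$ implies $m<\infty$ by Theorem 1.

In $D_T$ we now have $\Delta=\sum Z_{\alpha\alpha'}e_\alpha\otimes e_{\alpha'}$, with
$$
z^2:=\sum|Z_{\alpha\alpha'}|^2=(4\pi^2\epsilon^2)^2\sum(l_\alpha+1)(l_{\alpha'}+1)\Big(\frac\epsilon\rho\Big)^{2(l_\alpha+l_{\alpha'})}H_{\alpha\alpha'}^2 . \tag{14}
$$
Thus $z^2=O(T^{4+2m})$, and also $z^2=\pi^4h^2T^4+O(T^6)$. Equations (11) and (12) and the Cauchy–Schwarz inequality give, for real $A_{2j}$,
$$
|\Delta^{\otimes j}(A_{2j})|\le z^j\|A_{2j}\|_W . \tag{15}
$$
The same argument gives $|(\Delta-h)(A_2)|\le C\epsilon^3\|A_2\|_W$.

*Step 3: all observables.* Let $A=\sum_fc_fe^{i\phi(f)}$ be a finite self-adjoint sum, with real test functions $f$ supported in $D_T$. Its normal-ordered expansion in the Minkowski vacuum has kernels
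$$
A_j=\frac{i^j}{j!}\sum_fc_f\,e^{-W_M(f,f)/2}f^{\otimes j}.
$$
They are real because $c_{-f}=\bar c_f$. Wick's theorem and the expansion of $e^{-\Delta(f,f)/2}$ give
$$
\langle A^2\rangle_M=\sum_{j\ge0}j!\,\|A_j\|_W^2,\qquad\langle A\rangle_S-\langle A\rangle_M=\sum_{j\ge1}(2j-1)!!\,\Delta^{\otimes j}(A_{2j}).
$$
For $z<1$, (15) and Cauchy–Schwarz imply
$$
\mathcal B:=\sup_A\frac{(\langle A\rangle_S-\langle A\rangle_M)^2}{\langle A^2\rangle_M}\le\sum_{j\ge1}\frac{[(2j-1)!!]^2}{(2j)!}z^{2j}=\frac1{\sqrt{1-z^2}}-1. \tag{16}
$$
The Riesz representation theorem now gives $\langle A\rangle_S=\operatorname{Re}\langle\Psi|A|0_M\rangle$ for some vector $\Psi$. Hence $S$ is normal. By Kaplansky's density theorem, the supremum is unchanged if taken over all self-adjoint elements of the von Neumann algebra.

We claim that $\mathcal J_*=\mathcal B$. Given a measurement $\{E_i\}$, take $A=\sum(p_i'/p_i-1)E_i$. Then $\langle A\rangle_S-\langle A\rangle_M=\mathcal J$ and $\langle A^2\rangle_M\le\mathcal J$, so $\mathcal J\le\mathcal B$. Conversely, measuring an $A$ with finite spectrum gives a divergence at least equal to its ratio in (16), by Cauchy–Schwarz. Such operators are norm dense, which proves the claim.

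*Step 4: the number of runs.* For $n$ copies all the kernels become block diagonal, so (16) holds with $z^2$ replaced by $nz^2$. A test $0\le E\le1$ with error at most $1/3$ has $|\langle E\rangle_S-\langle E\rangle_M|\ge1/3$. Taking $A=E-\frac12$ gives $\mathcal B\ge4/9$. This forces $nz^2\ge88/169$, so
$$
n_*>\frac1{2z^2}.
$$
With (14), this proves the lower bounds in (a).

The degree-$m$ part $\Delta_m$ of $\Delta$ is a nonzero symmetric kernel. So $\Delta_m(f,f)\ne0$ for some real $f$ supported in the unit diamond. Put $f_\epsilon(x)=\epsilon^{-3}f(x/\epsilon)$. Then $W_M(f_\epsilon,f_\epsilon)$ is independent of $\epsilon$, while
$$
\Delta(f_\epsilon,f_\epsilon)=\epsilon^{2+m}\Delta_m(f,f)+O(\epsilon^{3+m}).
$$
By (8), the two transition probabilities at fixed $\lambda$ differ by an amount $\delta P$ of exact order $T^{2+m}$. Chebyshev's inequality shows that $\lceil3/\delta P^2\rceil$ runs suffice. The pointlike case follows from Step 6.

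*Step 5: the sharp constant.* The terms with $j\ge2$ in (16) contribute $O(T^8)$. Replacing $\Delta$ by $h$ in the term $j=1$ costs $O(T^5)$. Thus
$$
\mathcal B\le\frac{h^2}2\sup_{A_2}\frac{(\iint A_2)^2}{\|A_2\|_W^2}+O(T^5).
$$
By (10), $1=4\pi^2\epsilon^2\,\Pi(x,0)$. Insert this in both arguments of $\iint A_2$ and apply Cauchy–Schwarz with the weight in (11). Since $\Phi_k(0,0)=4/\epsilon^2$,
$$
\Big(\iint A_2\Big)^2\le(4\pi^2\epsilon^2)^4\,\frac{16}{\epsilon^4}\,\|A_2\|_W^2\iint\frac{\varpi(k)\varpi(k')}{\cosh\pi(k+k')}\,dk\,dk' .
$$
We have $\int\varpi\, e^{-ik\eta}dk=\operatorname{sech}^2(\eta/2)/16\pi^2$ and $\operatorname{sech}\pi k=\frac1{2\pi}\int e^{-ik\eta}\operatorname{sech}(\eta/2)\,d\eta$. The double integral is therefore
$$
\frac{1}{2\pi(16\pi^2)^2}\int\operatorname{sech}^5\frac\eta2\,d\eta=\frac{3}{8(16\pi^2)^2}.
$$
Hence $\mathcal B\le3\pi^4\epsilon^4h^2+O(T^5)$.

For the reverse inequality, consider
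$$
Q=\int_{-\epsilon}^{\epsilon}g(\tau):\!\phi^2\!:(\tau,\mathbf 0)\,d\tau,\qquad g=(1-\tau^2/\epsilon^2)^{3/2}.
$$
Here $\hat g=3\pi J_2(k\epsilon)/(k^2\epsilon)$. Stationarity and $\int_0^\infty J_l(k)^2\,dk/k=1/(2l)$ give
$$
\langle Q\rangle_S=\frac{3\pi\epsilon h}8,\qquad\langle Q^2\rangle_M=\frac1{48\pi^4}\int_0^\infty k^3|\hat g|^2dk=\frac3{64\pi^2\epsilon^2}.
$$
After shrinking the support slightly and mollifying, $Q|0_M\rangle$ is a norm limit of real combinations of vectors $:\!\phi(f)^2\!:|0_M\rangle$. These are limits of vectors $A|0_M\rangle$, as one sees by expanding $\cos t\phi(f)$ at small $t$. The expectations in $S$ converge as well. So $\mathcal B\ge\langle Q\rangle_S^2/\langle Q^2\rangle_M=3\pi^4\epsilon^4h^2$, which proves (b).

*Step 6: the two-level detector.* The switching in (c) has $\hat\chi=\pi J_1(k\epsilon)/k$. It is a limit of smooth switchings in the norm $\mathcal F(0)^{1/2}$, so (8) applies. We find
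$$
\mathcal F_M(0)=\tfrac18,\qquad\mathcal F_S(0)-\mathcal F_M(0)=\tfrac14\pi^2\epsilon^2h+O(\epsilon^3).
$$
Thus $\delta P$ is asymptotic to an absolute multiple of $hT^2$, which completes (a). With $\xi=\lambda^2/4=4/5$,
$$
\mathcal J=\frac{\delta P^2}{P(1-P)}=\frac{4\xi^2}{e^{2\xi}-1}\,\pi^4\epsilon^4h^2+O(\epsilon^5).
$$
Since $e^{8/5}<5$, the prefactor exceeds $16/25>3/5$. This proves (c). ∎

### C. The spherical shell

We return to the shell of [1,2], with a flat interior of radius $R$ and a Schwarzschild exterior of mass $M>0$. Put the detector at the centre and write $\Delta(\tau)$ for $\Delta$ at proper-time separation $\tau$.

**Theorem 3.** *If $R\ge4M$ and $|\tau|<2R$, then*
$$
\frac{M}{80\pi^2R^3}\le\Big(1-\frac{\tau^2}{4R^2}\Big)\Delta(\tau)\le\frac{M}{4\pi^2R^3}. \tag{17}
$$
*Moreover, $R^2h$ is continuous in $R/M>2$ and tends to $-1/48$ as $R\to2M$.*

*Proof.* Set $R=1$ and $\gamma=1-2M/r$. Define $r_*=r$ inside the shell and $dr_*=N\,dr/\gamma$ outside. At imaginary proper frequency $i\kappa$, a spherical mode $y/r$ obeys
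$$
y''=\big[\kappa^2-(1-N)\delta(r_*-1)+V\big]y,
$$
where primes denote $d/dr_*$. Here $V=0$ inside and $V=2M\gamma/(N^2r^3)$ outside.

For the decaying solution, define $U(\kappa)$ by $-y'/y=\kappa+U$ just inside the shell. Then
$$
\kappa+U=-(1-N)+\min_{y(1)=1}\int_1^\infty\big[y'^2+(\kappa^2+V)y^2\big]dr_* . \tag{18}
$$
Dropping $V$ gives a lower bound, and the trial function $e^{-\kappa(r_*-1)}$ gives an upper bound:
$$
-(1-N)\le U\le-(1-N)+\int_1^\infty Ve^{-2\kappa(r_*-1)}dr_* . \tag{19}
$$

Inside, $y=e^{\kappa(1-r)}+(U/\kappa)\sinh\kappa(1-r)$. The Green function with pole at the centre is $y/(4\pi r\,y(0))$. Its difference from $e^{-\kappa r}/4\pi r$ is $H_\kappa\sinh(\kappa r)/\kappa r$, where
$$
4\pi H_\kappa=-\frac{Ue^{-2\kappa}}{1+c_\kappa U},\qquad c_\kappa=\frac{1-e^{-2\kappa}}{2\kappa}\le1 . \tag{20}
$$
The function $H$ of Sec. III B is $\frac1\pi\int_0^\infty H_\kappa\cos\kappa(s-s')\,d\kappa$ at the centre. Since $H_\kappa=O(e^{-2\kappa})$, continuation gives
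$$
\Delta(\tau)=\frac1\pi\int_0^\infty H_\kappa\cosh\kappa\tau\,d\kappa,\qquad|\tau|<2 .
$$

Equations (19) and (20) imply $-Ue^{-2\kappa}\le4\pi H_\kappa\le e^{-2\kappa}(1-N)/N$. For $r_*\ge1$,
$$
\int_0^\infty e^{-2\kappa r_*}\cosh\kappa\tau\,d\kappa=\frac{2r_*}{4r_*^2-\tau^2}\le\frac{2}{r_*(4-\tau^2)} .
$$
Using (19) once more, we obtain
$$
1-N-\int_1^\infty\frac{V}{r_*}dr_*\le8\pi^2\Big(1-\frac{\tau^2}4\Big)\Delta(\tau)\le\frac{1-N}N .
$$
Now $r_*\ge1+N(r-1)$ and $2M=1-N^2$. Substituting $t=1/r$ and using convexity,
$$
\int_1^\infty\frac V{r_*}dr_*\le\frac{1-N^2}N\int_0^1\frac{t^2\,dt}{N+(1-N)t}\le(1-N)\Big(1+\frac1N\Big)\Big(\frac14+\frac1{12N}\Big).
$$
For $R\geq 4M$ we have $N\ge1/\sqrt2$, and this is less than $\frac9{10}(1-N)$. In the same range, $1-N\ge M$ and $(1-N)/N\le2M$. This proves (17).

Substituting $y=r\psi$ in (18) gives
$$
\kappa+U=-1+\min_{\psi(1)=1}\int_1^\infty r^2\Big[\frac\gamma N(\partial_r\psi)^2+\frac{N\kappa^2}{\gamma}\psi^2\Big]dr\ \ge\ -1+\frac{1-N^2}{2N\log(1/N)} .
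$$
The inequality follows by dropping the second term and applying Cauchy–Schwarz. The minimum is continuous in $N\in(0,1)$, so $h$ is continuous by dominated convergence.

As $N\to0$, the inequality shows that $U\to\infty$ locally uniformly in $\kappa$. Hence $4\pi H_\kappa\to-2\kappa/(e^{2\kappa}-1)$. For small $N$, $4\pi H_\kappa$ lies between this limit and $2e^{-2\kappa}$, because $U\geq0$ for $\kappa\le1$ and $c_\kappa\le\frac12$ for $\kappa\ge1$. Therefore
$$
h\to-\frac1{4\pi^2}\int_0^\infty\frac{2\kappa\,d\kappa}{e^{2\kappa}-1}=-\frac1{48}.\qquad∎
$$

For $R\ge4M$, any $\chi\ge0$ of duration $T<2R$, and $|\Omega|T<\pi/2$, Eq. (17) gives
$$
\mathcal F_S-\mathcal F_M\ge\frac{M\cos\Omega T}{80\pi^2R^3}\Big(\int\chi\,d\tau\Big)^2>0 .
$$
This proves the effect found in [2], where $R=6M$, with a definite sign and size. Combining (17) with Theorem 2 shows that the optimal number of short runs is, up to absolute constants,
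$$
n_*\asymp\frac{R^6}{M^2T^4}.
$$

The scale $M/R^3$ is familiar from weak-field calculations of vacuum polarization [15]. The limit $-1/(48R^2)$ is the value at the centre of a Dirichlet sphere. Finite Casimir-like values in the black hole limit were found in [5], and we use the limit only for the following consequence.

By continuity, $h$ vanishes for some $R/M$ between 2 and 4. The linear Taylor terms of $\Delta$ also vanish at the centre, by spherical symmetry and evenness in $\tau-\tau'$. Such a shell has $2\le m<\infty$. It remains detectable, but every central experiment needs at least a constant times $T^{-8}$ runs.

A last remark concerns stability. Theorem 1 is a uniqueness statement for exact data, and it cannot be uniformly stable. Shells with $R=4M\to\infty$ have unbounded mass, while (17) shows that their signal tends to zero. Estimating $M$ from noisy data therefore requires prior information, such as a bound on the size of the source.

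## IV. Conclusions

The distinction between local and global inertial frames found in [1,2] does not depend on the symmetry of the shell or on a choice of parameters. In every admissible spacetime in equilibrium, an arbitrarily brief detector response encodes the total mass and the redshift relative to infinity. The latter cannot be measured classically from within a flat cavity, where it amounts to a rescaling of time.

This information has a definite cost. In a static cavity with $\langle\phi^2\rangle\ne0$, halving the duration multiplies the optimal divergence per run by $1/16$ at small $T$. Joint measurements and quantum memory do not improve the exponent. The best observable is the Wick square averaged along one worldline, and a two-level detector comes within a factor of five of it.

Sanders [16] used the positive mass theorem to prove positivity of the Wick square in certain spatially compact ultrastatic spacetimes. There the mass belongs to an auxiliary conformal metric. Here it is the physical ADM mass, and detection does not require the Wick square to have a sign.

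We have assumed a minimally coupled massless field and excluded horizons and ergoregions. Theorem 2 also assumes a static ground state and independent runs. It would be interesting to extend that theorem to rotating cavities, and to find the optimal cost of estimating the mass when the size of the source is bounded.
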